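\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\proj}{proj}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\LA}{\mathbb{L}_{\mathbb{A}}}
\newcommand{\FA}{\mathcal{F}_{\mathbb{A}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GI}{\mathcal{G}_{\mathcal{I}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Relational Width Bound for First-Order
Expansions of Liberal Binary Cores with Bounded Strict Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wrona proved that if a first-order expansion of a liberal finitely bounded
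homogeneous binary core $\sA$ has bounded strict width, then it has relational
width $(2,\LA)$, where $\LA$ is the maximum of $3$ and the sizes of the bounds
of $\sA$. We give a short proof of this theorem. The quasi near-unanimity
identities enter through one elementary lemma on paths in quaternary relations.
We apply it once to make all constraints injective, and once more to rule out
cycles of implications. The only result we quote is the standard algebraic
characterization of bounded strict width.
\end{abstract}

\section{Introduction}

In the \emph{constraint satisfaction problem} $\csp(\sB)$ one is given finitely
many variables and constraints on them, taken from the relations of a fixed
structure $\sB$, and has to decide whether the constraints can be satisfied
simultaneously. For finite $\sB$ the problem is in P or NP-complete, as
conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bulatov}
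and Zhuk~\cite{Zhuk}. The same dichotomy is conjectured for first-order reducts
of finitely bounded homogeneous structures.

A basic way to solve such problems is to enforce local consistency, and the
\emph{relational width} of $\sB$ records how much consistency is enough. For
finite structures, Barto~\cite{Barto} showed that if some level suffices, then
level $(2,3)$ does. Wrona~\cite{WronaLICS} obtained a collapse of this kind for
a large class of infinite structures with \emph{bounded strict width}, that is,
structures for which sufficiently consistent partial solutions always extend to
total ones. The purpose of this paper is to prove his theorem by a much shorter
argument.

\subsection{Results}

Signatures are finite and relational. A structure $\sA$ is \emph{homogeneous}
if each isomorphism between two of its finite substructures is the restriction
of an automorphism. It is \emph{finitely bounded} if there is a finite set $\FA$
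of finite structures, the \emph{bounds}, such that the finite structures
embeddable in $\sA$ are exactly those in which no bound embeds. Let $\LA$ be the
least integer that is at least $3$ and at least the size of every bound.

\paragraph{Binary Cores.}
A \emph{binary core} is a countably infinite structure
$\sA=(A;E_1,\dots,E_\kappa,=)$ in which $E_1,\dots,E_\kappa$ partition the set
of ordered pairs of distinct elements of $A$.

\paragraph{Liberal Structures.}
A finitely bounded binary core is \emph{liberal} if none of its bounds has
between three and six elements. The random graph, with relations for edges and
non-edges, is an example.

\paragraph{The Main Result.}
A \emph{first-order expansion} of $\sA$ is obtained by adding relations that are
first-order definable in $\sA$.

\begin{theorem}[Wrona \cite{WronaLICS}]\label{thm:main}
Suppose that $\sB$ has bounded strict width and is a first-order expansion of a
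liberal finitely bounded homogeneous binary core $\sA$. Then $\sB$ has
relational width $(2,\LA)$.
\end{theorem}

We keep the outer frame of the proof in~\cite{WronaLICS}. One forms a digraph of
implications between pairs of variables, shrinks the instance at a sink of this
digraph, and reads off a solution when nothing is left to shrink. Almost all of
the work in~\cite{WronaLICS} goes into showing that the digraph is acyclic. It
uses critical ternary relations, six lemmas and corollaries on equalities,
a composition of implications defined in eight cases, and a completion procedure
on bipartite digraphs. We replace all of this with three lemmas.
\begin{itemize}
\item Lemma~\ref{lem:path} produces a path in a quaternary relation from three
of its tuples (Section~\ref{sect:path}).
\item Lemma~\ref{lem:inj} finds injective tuples in relations of any arity, so
that equalities can be removed at the outset (Section~\ref{sect:inj}).
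\item Lemma~\ref{lem:acyclic} shows that the digraph of an injective instance is
acyclic (Section~\ref{sect:acyclic}).
\end{itemize}
The proof is short because Lemma~\ref{lem:path} asks for so little. A critical
ternary relation must contain two whole relations of the form
$C(x_1,x_2)\wedge D(x_2,x_3)$ and must entail an implication in both directions.
Here two loops and one further tuple are enough.

\subsection{Related Work}

Wrona first proved the bound $(2,\LA)$ for homogeneous graphs~\cite{WronaSTACS}.
After~\cite{WronaLICS}, he proved it for symmetric binary cores with free
amalgamation, assuming only a chain of quasi directed J\'onsson
polymorphisms~\cite{WronaJ}. Nagy and Pinsker~\cite{NP} treated bounded strict
width over $k$-neoliberal structures of finite duality for $k\geq3$. Nagy,
Pinsker and Wrona~\cite{NPW} extended this to $k\geq2$ and to chains of quasi
J\'onsson polymorphisms, following the strategy of~\cite{WronaLICS}. These three
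later papers allow small bounds, but they assume free amalgamation or finite
duality, and Theorem~\ref{thm:main} assumes neither. We know of no proof of
Theorem~\ref{thm:main} in full other than the original one.

Several ideas below are borrowed. The implication digraph, the restriction at a
sink, the final embedding and Observation~\ref{obs:liberal} come
from~\cite{WronaLICS}. That paper also proves forms of Lemma~\ref{lem:inj} for
arities three and four, and it too changes the arguments of a polymorphism one at
a time. Passing to injective instances before considering implications is the
plan of~\cite{NP,NPW}, where the reduction draws on earlier results.
Lemma~\ref{lem:path} is a version of the familiar fact that absorbing
subrelations inherit connectivity, which belongs to the absorption theory of
Barto and Kozik~\cite{BK}; see~\cite{BKazda} and~\cite[Section~3.7]{Brady}. Our
contribution is the direct derivation of Lemmas~\ref{lem:inj}
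and~\ref{lem:acyclic} from that fact.

\section{Preliminaries}

Throughout, $\sA$ and $\sB$ are as in Theorem~\ref{thm:main}.

\subsection{Structures under consideration}

Orbits are taken with respect to $\Aut(\sA)$, and an \emph{orbital} is an orbit
of pairs. By homogeneity, $\Aut(\sA)$ is transitive on $A$, and the orbitals are
equality and the non-empty relations $E_i\cap E_j^{-1}$. The latter are called
\emph{anti-reflexive}. Also by homogeneity, two tuples lie in the same orbit as
soon as their corresponding pairs of entries lie in the same orbitals. Hence
there are finitely many orbits in each arity, so $\sA$ and $\sB$ are
$\omega$-categorical.

A \emph{labelling} of a finite set $X$ assigns anti-reflexive orbitals to some
ordered pairs of distinct elements of $X$, in such a way that $(y,x)$ gets
$O^{-1}$ whenever $(x,y)$ gets $O$. A \emph{realization} is an injective map
$X\to A$ that sends each labelled pair into its label. A labelling of all pairs
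determines a structure on $X$ in the signature of $\sA$, and its realizations are
the embeddings of that structure into $\sA$.

A relation is \emph{pp-definable} if it can be defined from atomic formulas using
conjunction and existential quantification. Every orbital is pp-definable in
$\sA$.

\begin{observation}\label{obs:liberal}\leavevmode
\begin{enumerate}
\item[(a)] Every labelling of a set of at most six elements has a realization.
\item[(b)] For distinct $a,b\in A$ and anti-reflexive orbitals $O,P$, there is
$c\in A$ with $(c,a)\in O$ and $(c,b)\in P$.
\item[(c)] The relation $\neq$ is pp-definable in $\sA$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) Label the remaining pairs arbitrarily. In the resulting structure every
substructure with at most two elements embeds in $\sA$, so no bound of size at
most two embeds in it. All other bounds have more than six elements.

(b) Realize the required triangle by (a), and move two of its vertices to $a$ and
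$b$ by an automorphism.

(c) If there is only one anti-reflexive orbital, it is $\neq$. Otherwise take two
different ones, $O$ and $P$. By (b), the formula
$\exists z\,(O(z,x)\wedge P(z,y))$ defines $x\neq y$.
\end{proof}

\subsection{CSP, Widths and Minimality}

An \emph{instance} $\I$ consists of a finite set $\V$ of variables and finitely
many \emph{constraints}. A constraint is a set $R\subseteq A^U$ of assignments,
where $U\subseteq\V$ is its \emph{scope}. We regard it as a relation by ordering
$U$. In an instance of $\csp(\sB)$ these relations are relations of $\sB$; as
usual in this context, we also allow relations pp-definable in $\sB$. A
\emph{solution} is a map $h\colon\V\to A$ with $h|_U\in R$ for every constraint
$R\subseteq A^U$. The instance is \emph{non-trivial} if no constraint is empty.
We say that $R\subseteq A^U$ \emph{entails no equalities} if for all distinct
$x,y\in U$ some $r\in R$ has $r(x)\neq r(y)$.

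\begin{definition}
An instance is \emph{$(k,l)$-minimal} if each set of at most $l$ variables lies
in the scope of a constraint, and any two constraints have the same projection to
each set of at most $k$ variables that lies in both scopes. The structure $\sB$
has \emph{relational width $(k,l)$} if all non-trivial $(k,l)$-minimal instances
of $\csp(\sB)$ have solutions.
\end{definition}

If $\I$ is $(2,\LA)$-minimal and $p$ is a set of two variables, we write
$\I_p\subseteq A^p$ for the common projection of the constraints to $p$. We
identify $A^p$ with $A^2$ by ordering $p$, and so speak of orbitals in $A^p$.

The structure $\sB$ has \emph{bounded strict width} if there are $k\le l$ such
that, in every $(k,l)$-minimal instance of $\csp(\sB)$, each partial assignment
that satisfies the projections of all constraints to its domain extends to a
solution. We use this property only through Theorem~\ref{thm:qnu}.

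\subsection{The universal-algebraic approach}

An operation $f\colon A^n\to A$ \emph{preserves} a relation $R$ if applying $f$
coordinatewise to $n$ tuples of $R$ always gives a tuple of $R$. It is a
\emph{polymorphism} of $\sB$ if it preserves all relations of $\sB$. It is a
\emph{quasi near-unanimity operation} if for all $x,y\in A$
\[
f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y)=f(x,\dots,x).
\]

\begin{theorem}[Bodirsky and Dalmau \cite{BD}]\label{thm:qnu}
An $\omega$-categorical structure with bounded strict width has a quasi
near-unanimity polymorphism of some arity $n\geq3$.
\end{theorem}

Fix such a polymorphism $f$ of $\sB$, of arity $n$, and write
$\hat a=f(a,\dots,a)$. Call a relation \emph{invariant} if it is preserved by $f$
and by $\Aut(\sA)$. The relations of $\sB$ are invariant, and so is every
relation pp-definable from invariant ones. In particular, the orbitals and $\neq$
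are invariant. There are finitely many invariant relations of each arity.

Call an instance \emph{good} if it is non-trivial and $(2,\LA)$-minimal and all
its constraints are invariant. We shall prove that every good instance has a
solution. A non-empty invariant relation projects onto $A$ in each coordinate, so
when checking that an instance is good we need only compare projections to pairs.

\section{Paths in Quaternary Relations}\label{sect:path}

We view a relation $T\subseteq A^4$ as a digraph on $A^2$, in which the tuple
$(a,b,c,d)$ is an arc from $(a,b)$ to $(c,d)$.

\begin{lemma}\label{lem:path}
Suppose that an invariant relation $T\subseteq A^4$ contains tuples
\[
(c,a,c,a),\qquad (c,b,c,b),\qquad (c',a,c'',b).
\]
Then there are $z_0,\dots,z_n\in A$ with $z_0=\hat a$, $z_n=\hat b$ and
$(\hat c,z_{i-1},\hat c,z_i)\in T$ for $i=1,\dots,n$.
\end{lemma}

\begin{proof}
Let $z_i=f(b,\dots,b,a,\dots,a)$, with $i$ occurrences of $b$. Apply $f$ to $i-1$
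copies of $(c,b,c,b)$, one copy of $(c',a,c'',b)$ and $n-i$ copies of
$(c,a,c,a)$, in this order. The second and fourth entries of the result are
$z_{i-1}$ and $z_i$. The first and third are $\hat c$, by the quasi
near-unanimity identities.
\end{proof}

\section{Injective Tuples}\label{sect:inj}

\begin{lemma}\label{lem:inj}
Let $R\subseteq A^U$ be invariant and entail no equalities. Let $u,v\in U$, and
let $O\subseteq\proj_{u,v}R$ be an anti-reflexive orbital. Then some injective
$r\in R$ satisfies $(r(u),r(v))\in O$.
\end{lemma}

\begin{proof}
It suffices to show that the non-empty invariant relation
\[
R'=\{r\in R\mid (r(u),r(v))\in O\}
\]
again entails no equalities. For then we can go through all the other pairs of
distinct variables, each time restricting the current relation to an
anti-reflexive orbital in its projection to that pair. We end with a non-empty
subset of $R'$ whose members are injective.

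So let $x,y\in U$ be distinct; they may coincide with $u$ or $v$. We look for
$r\in R'$ with $r(x)\neq r(y)$. Take any $t\in R'$. We may assume $t(x)=t(y)$, as
otherwise $r=t$ will do. Since $t(u)\neq t(v)$, we may also assume
$t(u)\neq t(x)$, after exchanging $u$ with $v$ and $O$ with $O^{-1}$ if
necessary. Choose $s\in R$ such that $a=s(x)$ and $b=s(y)$ differ. By
Observation~\ref{obs:liberal}(b) there is $c$ such that $(c,a)$ and $(c,b)$ both
lie in the orbital of $(t(u),t(x))$. Consider the invariant relation
\[
T=\{(r(u),r(x),w,r(y))\mid r\in R,\ (w,r(v))\in O\}.
\]
It contains $(t(u),t(x),t(u),t(x))$, and hence $(c,a,c,a)$ and $(c,b,c,b)$. It
also contains $(s(u),a,w,b)$ for any $w$ with $(w,s(v))\in O$, and such a $w$
exists because $\Aut(\sA)$ is transitive.

Take $z_0,\dots,z_n$ from Lemma~\ref{lem:path}. As $f$ preserves $\neq$, we have
$z_0=\hat a\neq\hat b=z_n$, so $z_{i-1}\neq z_i$ for some $i$. Let $r\in R$
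witness $(\hat c,z_{i-1},\hat c,z_i)\in T$. Then $r(u)=\hat c$ and
$(\hat c,r(v))\in O$, so $r\in R'$. Moreover $r(x)=z_{i-1}\neq z_i=r(y)$.
\end{proof}

\section{Implications in Injective Instances}\label{sect:acyclic}

An instance is \emph{injective} if all members of all its constraints are
injective maps.

\paragraph{Graph of a CSP-instance.}
Let $\I$ be a good instance. The vertices of the finite digraph $\GI$ are the
pairs $(p,C)$, where $p$ is a set of two variables and $C$ is invariant with
$\emptyset\neq C\subsetneq\I_p$. There is an arc from a vertex $(p,C)$ to a
vertex $(q,D)$ if $p\neq q$ and some constraint $R$ whose scope contains
$p\cup q$ satisfies
\[
D=\{r|_q \mid r\in R,\ r|_p\in C\}.
\]

\begin{lemma}\label{lem:acyclic}
If $\I$ is good and injective, then $\GI$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that $(p_0,C_0),\dots,(p_m,C_m)$ is a closed walk with $m\geq1$, and that
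its arcs are witnessed by the constraints $R_1,\dots,R_m$. Write $(p,C)$ for its
first and last vertex, and put
\[
S_i=\{(r|_{p_{i-1}},r|_{p_i})\mid r\in R_i\},\qquad S=S_1\circ\dots\circ S_m,
\]
where $\circ$ is the usual composition of binary relations, from left to right.
Each $S_i$ projects onto $\I_{p_{i-1}}$ and onto $\I_{p_i}$. So $S$ is a digraph
on $\I_p$ in which every vertex has an in-neighbour and an out-neighbour. By the
definition of $\GI$, no arc of $S$ leaves $C$.

The powers of $S$ are invariant quaternary relations. They therefore form a
finite semigroup under $\circ$, and one of them is idempotent. By repeating the
closed walk, we may thus assume that \emph{$S$ is transitive}.

\medskip\noindent
\emph{Step 1: there are orbitals $O\subseteq C$ and $P\subseteq\I_p\setminus C$,
each of which contains both ends of some arc of $S$.}
An infinite forward walk that starts in $C$ stays in $C$ and visits some orbital
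$O$ twice. Transitivity gives the required arc. For $P$, use an infinite backward
walk that starts outside $C$. Both orbitals are anti-reflexive, since $\I$ is
injective.

\medskip
Say that two assignments $\alpha,\beta$ \emph{meet in} a set $M$ of common
variables if $\alpha(x)=\beta(y)$ holds exactly when $x=y\in M$. Since $\I$ is
injective, the two members of any pair in $S_i$ meet in $p_{i-1}\cap p_i$. Let
$K_i=p_0\cap\dots\cap p_i$ and $K=K_m$. As $p_0\neq p_1$, we have $|K|\leq1$.

\medskip\noindent
\emph{Step 2: for every $(\alpha,\beta)\in S$ there is $(\alpha',\beta')\in S$
such that $\alpha',\beta'$ lie in the orbitals of $\alpha,\beta$, respectively,
and meet in $K$.}
We prove this for $S_1\circ\dots\circ S_i$ and $K_i$ by induction on $i$. The
case $i=1$ was just noted. Let $(\alpha,\gamma)\in S_1\circ\dots\circ S_{i-1}$
and $(\gamma,\beta)\in S_i$. By the induction hypothesis, followed by an
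automorphism that restores $\gamma$, we may assume that $\alpha,\gamma$ meet in
$K_{i-1}$.

Take a copy of the set of values of $\alpha$ and $\gamma$, and a copy of the set
of values of $\gamma$ and $\beta$, each labelled by the orbitals of its pairs.
Glue them along the two values of $\gamma$, identifying nothing else. The result
is a labelling of at most six points, which has a realization by
Observation~\ref{obs:liberal}(a). This gives $(\alpha',\gamma')$ in the orbit of
$(\alpha,\gamma)$ and $(\gamma',\beta')$ in the orbit of $(\gamma,\beta)$, such
that every common value of $\alpha'$ and $\beta'$ is a value of $\gamma'$. Hence
$(\alpha',\beta')\in S_1\circ\dots\circ S_i$, and $\alpha',\beta'$ meet in
$K_{i-1}\cap p_{i-1}\cap p_i=K_i$.

\medskip\noindent
\emph{Step 3: $S$ has a loop at every element of $O\cup P$.}
Let $Q\in\{O,P\}$. By Steps 1 and 2 there are $\alpha,\beta\in Q$ that meet in
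$K$ and satisfy $(\alpha,\beta)\in S$. Take three copies $X_0,X_1,X_2$ of $p$
that share $K$ and are otherwise disjoint. For each $j$ modulo $3$, label
$X_j\cup X_{j+1}$ by the orbitals of the values of $\alpha$ and $\beta$, with
$X_j$ in the role of $\alpha$ and $X_{j+1}$ in the role of $\beta$. Any two of
these three unions intersect in a single copy of $p$, which both label by $Q$. So
we have a labelling of at most six points. A realization of it gives a directed
triangle of $S$ inside $Q$. By transitivity, $S$ has a loop at one element of
$Q$, and by invariance at all of them.

\medskip\noindent
\emph{Step 4: the contradiction.}
Order $p$ so that its second variable is not in $K$. By Step 2, $S$ contains a
tuple $(c',a,c'',b)$ with $a\neq b$. By Observation~\ref{obs:liberal}(b) there is
$c$ with $(c,a)\in O$ and $(c,b)\in P$. By Step 3, $S$ contains $(c,a,c,a)$ and
$(c,b,c,b)$. Lemma~\ref{lem:path} now gives a walk in $S$ from $(\hat c,\hat a)$
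to $(\hat c,\hat b)$. Since $f$ preserves orbitals, this walk starts in
$O\subseteq C$ and ends in $P$, outside $C$. But no arc of $S$ leaves $C$.
\end{proof}

\section{The Relational Width}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every non-trivial $(2,\LA)$-minimal instance of $\csp(\sB)$ is good. Suppose that
some good instance has no solution. Choose such an instance $\I$ with the fewest
variables and, subject to that, with the smallest total number of orbits in its
constraints.

\medskip\noindent
\emph{No $\I_{\{x,y\}}$ is the equality relation.}
Otherwise, project out $y$ from the constraints whose scopes contain both $x$ and
$y$, and rename $y$ to $x$ in the other constraints. For any further variable
$z$, some scope contains $x,y,z$, because $\LA\geq3$. Hence the projections of
$\I$ to $(x,z)$ and to $(y,z)$ are the same, and the new instance is good. It has
fewer variables, so it has a solution $h$. Setting $h(y)=h(x)$ gives a solution
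of $\I$, a contradiction.

\medskip\noindent
\emph{The instance $\I$ is injective.}
We have just shown that its constraints entail no equalities. Replace each
constraint by the set of its injective members, which is invariant because $\neq$
is. By Lemma~\ref{lem:inj}, the projection of a new constraint to a pair $p$ in
its scope consists of all the injective members of $\I_p$. This set is non-empty
and does not depend on the constraint. So the new instance is good and has no
solution, and by the choice of $\I$ it equals $\I$.

\medskip\noindent
\emph{Every $\I_p$ is a single orbital.}
Otherwise $\GI$ has a vertex, since orbitals are invariant. By
Lemma~\ref{lem:acyclic} it then has a vertex $(p,C)$ with no outgoing arc.
Replace each constraint $R$ whose scope contains $p$ by
$\{r\in R\mid r|_p\in C\}$. The projection of this relation to $p$ is $C$. Its
projection to any other pair $q$ in its scope is a non-empty invariant subset $D$
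of $\I_q$. We must have $D=\I_q$, or else there would be an arc from $(p,C)$ to
$(q,D)$. So the new instance is good, has no solution and has fewer orbits,
contrary to the choice of $\I$.

\medskip
The orbitals $\I_p$ now label all pairs of distinct variables, and so define a
structure $\Delta$ on $\V$. Any set of at most $\LA$ variables lies in the scope
of a constraint, and any member of that constraint realizes the labelling on this
set. Hence no bound embeds in $\Delta$, and there is an embedding $h$ of $\Delta$
into $\sA$. Let $R\subseteq A^U$ be a constraint and let $r\in R$. The maps
$h|_U$ and $r$ send each pair of variables into the same orbital, so they lie in
the same orbit, and $h|_U\in R$. Thus $h$ is a solution of $\I$, a contradiction.
\end{proof}

\section{Future Work}

The identities of $f$ were used only in Lemma~\ref{lem:path}, so the proof
applies under any condition that yields this lemma. One such condition, studied
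in~\cite{WronaJ,NPW}, is a \emph{chain of quasi directed J\'onsson
polymorphisms}. These are ternary polymorphisms $D_1,\dots,D_n$ of $\sB$ with
\begin{align*}
D_1(x,x,y)&=D_1(x,x,x), & D_i(x,y,x)&=D_i(x,x,x)\quad(i\leq n),\\
D_n(x,y,y)&=D_n(y,y,y), & D_i(x,y,y)&=D_{i+1}(x,x,y)\quad(i<n).
\end{align*}
Let invariance refer to all the $D_i$ in place of $f$, and put
$\hat a=D_i(a,a,a)$, which does not depend on $i$. Applying $D_i$ to $(c,a,c,a)$,
$(c',a,c'',b)$ and $(c,b,c,b)$ proves Lemma~\ref{lem:path} with $z_0=\hat a$ and
$z_i=D_i(a,b,b)$. So Theorem~\ref{thm:main} remains true with such a chain in
place of bounded strict width.

Labellings of more than three points occur only in Steps 2 and 3 of the proof of
Lemma~\ref{lem:acyclic}. It would be interesting to know whether that lemma holds
when one assumes only that there are no bounds of size three. Some such
assumption is needed, as the example of two disjoint infinite cliques
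in~\cite{WronaSTACS,WronaLICS} shows.

\end{document}
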